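# A Short Proof of Barvinok's Theorem on Approximating a Norm by a Polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that every norm in a $d$-dimensional real vector space is approximated within a factor of $\binom{n+d-1}{n}^{1/2n}$ by the $2n$-th root of a non-negative homogeneous polynomial of degree $2n$. We give a short self-contained proof, valid for every $n$, which compares the determinants of two bases in the space of homogeneous polynomials of degree $n$. Convex approximating polynomials and Minkowski functionals are treated by the same method.

## 1. Introduction and the Main Theorem

How closely can an arbitrary norm be imitated by a root of a polynomial of a given degree? The question arises in computation, since a polynomial of fixed degree can be evaluated quickly even when the norm cannot. For quadratic polynomials in dimension $d$, the answer is the factor $\sqrt d$ found by John [5]. The following theorem for higher degrees is due to Barvinok [2], who stated it for odd $n$. The statement for all $n$ appears in [4].

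**(1.1) Theorem.** *Let $\|\cdot\|$ be a norm in a real vector space $V$ of dimension $d$, let $n$ be a positive integer and let*
$$N=\binom{n+d-1}{n}.$$
*Then there is a homogeneous polynomial $p:V\to\mathbb R$ of degree $2n$, which is a sum of squares, such that*
$$p^{1/2n}(x)\le\|x\|\le N^{1/2n}\,p^{1/2n}(x)\qquad\text{for all } x\in V.$$

The proof is given in Section 2. For $n\le d$ the factor is of order $\sqrt{d/n}$, and Li [9] showed that this order cannot be improved for the $\ell^1$ norm.

The proof in [2], followed in [4] and [7], passes to the polar of the unit ball, maps it into the $n$-th tensor power of $V^*$ and takes the convex hull. It then bounds the dimension of that hull, applies John's theorem to it, and computes the support function of the resulting ellipsoid to recover a polynomial.

We need none of these constructions, and we do not quote John's theorem. Instead, we take the left inequality of Theorem 1.1 as a constraint on a sum of $N$ squares and maximize a determinant. The constraint is preserved when $p$ is averaged with the $2n$-th power of a supporting linear function, and this single variation gives the right inequality. Besides linear algebra, we use only compactness and the existence of a supporting hyperplane.

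The device of maximizing a determinant and then varying it is classical. It goes back to John [5], and the rank-one variation used below is that of Kiefer and Wolfowitz [6] in the theory of optimal designs. A related averaging of quadratic forms appears in the proof of Lemma 3.1 of [3]. The idea of treating an $n$-th power of a linear function as a vector in a space of dimension $N$ is Barvinok's. What we add is the observation that the variation can be made directly on the polynomial $p$, so that all the intermediate geometry drops out. Every proof of Theorem 1.1 must establish John's $\sqrt d$ bound, which is the case $n=1$, and the argument below is no longer for general $n$ than it is for that case.

## 2. Proof of Theorem 1.1

Let $H$ be the space of homogeneous polynomials of degree $n$ on $V$. In any coordinates, the $N$ monomials of degree $n$ form a basis of $H$. For $q=(q_1,\dots,q_N)\in H^N$, let $\det q$ be the determinant of the $N\times N$ matrix of coefficients of $q_1,\dots,q_N$.

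Among all $q\in H^N$ satisfying
$$q_1^2(x)+\dots+q_N^2(x)\le\|x\|^{2n}\qquad\text{for all } x\in V,\tag{2.1}$$
we choose one with the largest $|\det q|$. The maximum exists and is positive, because (2.1) defines the unit ball of a norm in the finite-dimensional space $H^N$. Hence $q_1,\dots,q_N$ is a basis of $H$. Let
$$p=q_1^2+\dots+q_N^2 .$$
The left inequality of the theorem is (2.1).

To prove the right inequality, let us fix $y\in V$. A hyperplane supporting the unit ball gives a linear function $f$ such that
$$f(y)=\|y\|\qquad\text{and}\qquad |f(x)|\le\|x\|\quad\text{for all } x\in V.$$
Multiplying $q$ by an orthogonal $N\times N$ matrix changes neither $p$ nor $|\det q|$, and it rotates the coordinate vector of $f^n\in H$ in the basis $q$. We may therefore assume that
$$f^n=a\,q_1\qquad\text{for some } a\ge0.$$

For $t>0$, let
$$\tilde q=\frac1{\sqrt{1+t}}\Bigl(\sqrt{1+ta^2}\;q_1,\ q_2,\ \dots,\ q_N\Bigr).$$
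The sum of the squares of its entries is $(p+tf^{2n})/(1+t)$, so $\tilde q$ also satisfies (2.1). Hence $|\det\tilde q|\le|\det q|$, that is,
$$1+ta^2\le(1+t)^N .$$
Letting $t\to0$, we get $a^2\le N$. Therefore
$$\|y\|^{2n}=f^{2n}(y)=a^2q_1^2(y)\le N\,p(y),$$
which completes the proof. ∎

## 3. An Extension to Convex Polynomials

Barvinok and Veomett asked in Section 2.4 of [4] whether $p^{1/2n}$ can be chosen to be a norm. Ahmadi, de Klerk and Hall [1] achieved this with a weaker factor. A change of the constraint in Section 2 achieves it with the factor of Theorem 1.1. We do not claim the statement as new, since it can also be deduced from the theorem of Kiefer and Wolfowitz [6], or from the moment inequality in Section 2 of [8] combined with Pietsch's domination theorem.

**(3.1) Theorem.** *In Theorem 1.1 one can choose $p$ to be a convex combination of $2n$-th powers of linear functions. In particular, $p^{1/2n}$ is then a norm.*

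*Proof.* Let $C$ be the compact set of linear functions $f$ with $|f(x)|\le\|x\|$ for all $x$, and let $P$ be the convex hull of $\{f^{2n}:f\in C\}$. Then $P$ is compact, and every polynomial in $P$ is at most $\|x\|^{2n}$. Choose a basis $f_1^n,\dots,f_m^n$, with $f_i\in C$, of the span $H_0\subset H$ of $\{f^n:f\in C\}$. Thus $m\le N$.

We repeat Section 2 with $H_0$ and $m$ in place of $H$ and $N$, taking determinants with respect to this basis and replacing (2.1) by
$$q_1^2+\dots+q_m^2\in P.$$
The tuples $q\in H_0^m$ satisfying this condition form a compact set containing $m^{-1/2}(f_1^n,\dots,f_m^n)$, so $|\det q|$ attains a positive maximum. The tuple $\tilde q$ satisfies the condition because $(p+tf^{2n})/(1+t)\in P$. As before, we obtain $\|y\|^{2n}\le m\,p(y)\le N\,p(y)$ for all $y$. Finally, $p^{1/2n}$ satisfies the triangle inequality by Minkowski's inequality. ∎

## 4. An Extension to Minkowski Functionals

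The method also gives the non-symmetric version of Theorem 1.1, which is Theorem 3.1 in the arXiv version of [2]. The variation here is the usual one from the non-symmetric case of John's theorem.

**(4.1) Theorem.** *Let $\|\cdot\|$ be the Minkowski functional of a compact convex set in $V$ with the origin in its interior, and let $n$ be odd. Then there are homogeneous polynomials $r$ of degree $n$ and $p\ge0$ of degree $2n$ such that*
$$r(x)+\sqrt{p(x)}\le\|x\|^n\le r(x)+N\sqrt{p(x)}\qquad\text{for all } x\in V.$$

*Proof.* Let $|q(x)|$ denote the Euclidean length of $(q_1(x),\dots,q_N(x))$. Consider the pairs $(r,q)\in H\times H^N$ such that
$$r(x)+|q(x)|\le\|x\|^n\qquad\text{for all } x\in V.\tag{4.2}$$
They form a closed neighborhood of the origin. It is bounded, as we see by using (4.2) at both $x$ and $-x$, since $r(-x)=-r(x)$. Choose a pair with the largest $|\det q|$, so that $q$ is a basis of $H$, and let $p=|q|^2$. The left inequality is (4.2).

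Fix $y\in V$ and a linear function $f$ with $f(y)=\|y\|$ and $f(x)\le\|x\|$ for all $x$. Since $n$ is odd, $f^n(x)\le\|x\|^n$. After an orthogonal change of $q$, we have $f^n-r=aq_1$ with $a\ge0$. It suffices to show that $a\le N$, for then
$$\|y\|^n=r(y)+aq_1(y)\le r(y)+N\sqrt{p(y)}.$$

Suppose that $a>N$. For $0<t<\min\{1,(a-1)/2\}$, let
$$s=\sqrt{1-\frac{2t}{a-1}},\qquad \tilde r=r+tq_1,\qquad \tilde q=\bigl((1+t)q_1,\ sq_2,\ \dots,\ sq_N\bigr).$$
Given $x\in V$, put $u=q_1(x)$ and $M=\|x\|^n-r(x)$. Then $M\ge|q(x)|\ge|u|$ and $M\ge au$. Hence
$$(M-tu)^2-|\tilde q(x)|^2\ \ge\ (M-tu)^2-(1+t)^2u^2-s^2(M^2-u^2)\ =\ \frac{2t}{a-1}(M+u)(M-au)\ \ge\ 0.$$
Since $M-tu\ge0$, the pair $(\tilde r,\tilde q)$ satisfies (4.2). On the other hand,
$$\frac{\det\tilde q}{\det q}=(1+t)s^{N-1}=1+\frac{a-N}{a-1}\,t+O(t^2),$$
which exceeds $1$ for small $t$. This contradicts the choice of $(r,q)$. ∎
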